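\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\ZZ}{\mathbb{Z}}
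\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\ka}{\alpha}
\newcommand{\hO}{\widehat{\cO}}
\newcommand{\hOm}{\widehat{\Omega}}
\newcommand{\vC}{\check{\mathrm{C}}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\DR}{\mathrm{DR}_G(X,w)}
\newcommand{\MF}{D^G_{dg}(X,w)}

\begin{document}
\title[An HKR-type map for quotient stacks]{A chain-level HKR-type map and a Chern character formula for smooth quotient stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For matrix factorizations on a smooth quotient stack in characteristic zero, we give an explicit quasi-isomorphism from the negative cyclic complex to a complex of differential forms on a formal thickening of the inertia. The stabilizers are arbitrary, and cyclic homology is not completed over the representation ring. The resulting Chern character formula is an algebraic analogue of Bismut's form on the loop space.
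\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Throughout, $k$ is a field of characteristic zero and $G$ is a reductive $k$-group, not necessarily connected, acting on a smooth separated $k$-scheme $X$ of finite type. Let $w$ be an invariant function on $X$ without nonzero critical values. Gradings take values in $\ZZ/2$; for $w=0$ they may also take values in $\ZZ$. We study the dg category $\MF$ of $G$-equivariant matrix factorizations of $w$.

Reductivity only normalizes the presentation of the stack. By theorems of Thomason and Totaro (see \S\ref{sub:model}), the stacks $[X/G]$ are exactly the smooth algebraic stacks of finite type with affine stabilizers and the resolution property. They include the quotients of smooth separated schemes by all linear algebraic groups.

Let $I=\{(g,x): gx=x\}\subset G\times X$. For finite $G$, Chung, Kim and Kim \cite{CKK} describe the negative cyclic homology $HN_*(\MF)$ by the complex $(\Omega^\bullet_I[[u]],-dw+ud)$, using an explicit trace map, and they deduce a Chern character formula. For stabilizers of positive dimension, the algebraic de Rham models known to us describe only a completion at one semisimple conjugacy class; see \S\ref{sub:related}. Our aim is a global model, together with a chain-level map to it.

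The automorphism $\sigma(g,x)=(g,g^{-1}x)$ has fixed scheme $I$. Let $\Lambda$ be the union of the infinitesimal thickenings of $I$ in $G\times X$ on which $\sigma$ is unipotent. One may picture a point of $\Lambda$ as a polynomial path $\gamma$ in $X$ with $\gamma(t+1)=g^{-1}\gamma(t)$. On $\Lambda$ there is a vector field $\log\sigma$, which rotates these twisted loops. Let $\hOm$ be the sheaf of differential forms on $\Lambda$ relative to $G$, and let $\iota$ be the contraction with $\log\sigma$. Our model is
\[ (\hOm[[u]],\ \iota-dw+ud). \]
In \S\ref{sec:DR} we form its derived sections over $[I/G]$, using polynomial forms on a cyclic \v{C}ech nerve. The result is a mixed complex $\DR$, with differential $d_s+\iota-dw$ and Connes operator $d+\iota_s$. The operators $d_s$ and $\iota_s$ act in the \v{C}ech direction.

\subsection{A chain-level HKR-type map}
For every equivariant matrix factorization $(P,\delta_P)$ we construct in \S\ref{sub:conn} a connection $\nabla$ lifting $d+\iota_s$. The role of the total curvature is taken by
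\begin{equation}\label{eqn:L}
\sL=[\nabla,\ d_s+\iota+\delta_P]+u\nabla^2 .
\end{equation}
This is a first order operator lifting the generator of the rotation $\rho_t$ of loops, and $e^{-t\sL}$ is given by iterated integrals. Let $\varphi$ be the action of $g$ on $P$, and let $\tr$ be the supertrace. Define
\begin{multline}\label{eqn:tr}
\tr_\nabla(\ka_0[\ka_1|\dots|\ka_n])\\
=\int_0^1\!dt\ \rho_t\int_{\Delta^n}\tr\big(\varphi\,\ka_0\,e^{-t_0\sL}[\nabla,\ka_1]e^{-t_1\sL}\cdots[\nabla,\ka_n]e^{-t_n\sL}\big),
\end{multline}
where $\Delta^n=\{t_i\ge0,\ \sum t_i=1\}$ carries the measure $dt_1\cdots dt_n$.

\begin{Thm}\label{thm:main} {\em (Proved in \S\ref{sec:proof}.)}
Formula \eqref{eqn:tr} defines a $k[[u]]$-linear quasi-isomorphism
\begin{multline*}
\tr_\nabla:\ (C(\MF)[[u]],\ b+uB)\\
\longrightarrow\big(\DR[[u]],\ d_s+\iota-dw+u(d+\iota_s)\big).
\end{multline*}
Its reduction modulo $u$ is a quasi-isomorphism as well.
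\end{Thm}

Thus $\DR$ computes the Hochschild, negative cyclic and periodic cyclic homology of $\MF$. For finite $G$ one has $\Lambda=\coprod_gX^g$ and $\iota=0$. For trivial $G$, \eqref{eqn:tr} is the formula of \cite{BW,CKK}, written with polynomial forms; see \S\ref{sub:finite}.

\subsection{A Chern character formula}
\begin{Thm}\label{thm:ch} {\em (Proved in \S\ref{sub:ch}.)}
Under $\tr_\nabla$, the negative cyclic Chern character of $P\in\MF$ is the class of
\[ \ch_{HN}(P)=\int_0^1\rho_t\,\tr\big(\varphi\,e^{-\sL}\big)\,dt . \]
\end{Thm}

\subsection{The case of an invariant covering}
The target simplifies when $X$ is covered by invariant affine open sets, as are all GIT semistable loci.

\begin{Thm}\label{thm:inv} {\em (Proved in \S\ref{sub:inv}.)}
If $\fU$ is a finite covering of $X$ by $G$-invariant affine open sets, then
\[ HN_*(\MF)\cong H^{-*}\big(\vC(\fU,\hOm)^G[[u]],\ d_{\text{\rm\v{C}ech}}+\iota-dw+ud\big). \]
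If $X$ is affine, one may take $G$-invariant connections on $X$ for $\nabla$ and omit $d_s$ and the outer integral in \eqref{eqn:L} and \eqref{eqn:tr}. Then $\tr_\nabla$ is a quasi-isomorphism to $(\hOm(G\times X)^G[[u]],\iota-dw+ud)$, and $\ch_{HN}(P)=\tr(\varphi e^{-\sL})$.
\end{Thm}

To our knowledge this is new already for affine $X$ and $w=0$. We do not treat stacks without the resolution property.

\subsection{Related works}\label{sub:related}
For schemes, the isomorphism with twisted de Rham cohomology is due to Efimov \cite{Ef} and Preygel \cite{Pre}, and the affine trace map is due to Brown and Walker \cite{BW}, following Segal \cite{Se}. Smooth Deligne--Mumford stacks are treated by Halpern-Leistner and Pomerleano \cite{HLP} and by Choa, Kim and Sreedhar \cite{CKS}. The latter also give a Hochschild homology valued Chern character formula. See \cite{FPSS,KS} for derived Deligne--Mumford stacks.

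For Artin stacks and $w=0$, Hochschild homology is the algebra of functions on the derived loop space. Ben-Zvi and Nadler \cite{BZN} prove an HKR theorem after completing along the constant loops. Completions at points of $G/\!\!/G$ are studied in \cite{HLP} for affine $X$ and by H.~Chen \cite{Chen} in general. These works follow Block and Getzler \cite{BG}, who for compact Lie groups glue local Cartan models by the exponential map. The space $\Lambda$ is our algebraic substitute for that gluing.

Several of our tools come from differential geometry. The map of \S\ref{sub:local} is an algebraic version of K.-T.~Chen's iterated integrals, as used in \cite{GJP,BG}. Formula \eqref{eqn:tr} has the shape of the JLO cocycle \cite{JLO}, and Appendix~\ref{sec:app} adapts the computation of \cite{GS}. Theorem~\ref{thm:ch} is modelled on Bismut's Chern character \cite{Bis}; see also \cite{TWZ,BEH}.

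\subsection{Outline of the paper}
In \S\ref{sec:loops} we define $\Lambda$ and prove an HKR theorem for it. The complex $\DR$ is constructed in \S\ref{sec:DR} and the map $\tr_\nabla$ in \S\ref{sec:tr}. Theorem~\ref{thm:main} is proved in \S\ref{sec:proof} and applied in \S\ref{sec:appl}. The appendix checks that $\tr_\nabla$ commutes with the differentials.

\subsection{Conventions}
Commutators are graded. Forms in $\hOm^p$ have degree $-p$, forms on simplices have their usual degree, and $|u|=2$. For a dg category $\cC$ with differential $\partial$ and a bimodule $M$, the Hochschild complex $C(\cC;M)$ is spanned by the chains $\ka_0[\ka_1|\dots|\ka_n]$ with $\ka_0\in M$. With $\epsilon_i=|\ka_0|+\dots+|\ka_i|-i$, its differential $b=b_1+b_2$ sends such a chain to the sum of
\begin{align*}
b_1&=\partial\ka_0[\ka_1|\dots|\ka_n]-\sum_{i=1}^n(-1)^{\epsilon_{i-1}}\ka_0[\dots|\partial\ka_i|\dots],\\
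b_2&=(-1)^{\epsilon_0}\ka_0\ka_1[\ka_2|\dots|\ka_n]+\sum_{i=1}^{n-1}(-1)^{\epsilon_i}\ka_0[\dots|\ka_i\ka_{i+1}|\dots]\\
&\qquad-(-1)^{(|\ka_n|-1)\epsilon_{n-1}}\ka_n\ka_0[\ka_1|\dots|\ka_{n-1}].
\end{align*}
Taking the product over $n$ instead of the sum gives the complex $C^{II}(\cC;M)$ of the second kind. We put $C(\cC)=C(\cC;\cC)$. On its normalized quotient, Connes' operator is $B=\sum_{i=0}^n\pm1[\ka_i|\dots|\ka_n|\ka_0|\dots|\ka_{i-1}]$, with Koszul signs for the degrees $|\ka_j|-1$.

\section{Formal loops}\label{sec:loops}

\subsection{The schemes $\Lambda_N$}
Let $Z=G\times X$, where $G$ acts on the first factor by conjugation. We write $\sigma$ also for the pullback by $\sigma$, so that $\sigma f=g\cdot f$ for a function $f$ on $X$. Let $\cI$ be the ideal of $I$. As $\sigma$ is the identity on $I$, it acts on each sheaf $\cO_Z/\cI^N$.

\begin{Def}
Let $J_N\supset\cI^N$ be the ideal of $\cO_Z$ generated, modulo $\cI^N$, by the image of $(\sigma-1)^N$. Let $\Lambda_N$ be its zero scheme. For $W\subset Z$ open, put
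\[ \Omega_N=\Omega^\bullet_{\Lambda_N/G},\qquad \hOm(W)=\varprojlim_N\Gamma(W,\Omega_N). \]
\end{Def}

Since $[\sigma,f]=(\sigma f-f)\sigma$ and $\sigma f-f\in\cI$, the operator $\sigma$ on $\cO_Z/\cI^N$ is a differential operator. Any differential operator $\Theta$ satisfies $\Theta(f/h)\in\sum_{j\ge1}\ZZ\,h^{-j}\Theta(fh^{j-1})$. Hence $J_N$ is coherent. Because $\sigma$ is $\cO_G$-linear, the construction commutes with any base change $S\to G$, and we keep the same notation on $S\times X$. Because $\sigma$ is $G$-equivariant, $\Lambda_N$ is $G$-stable.

The automorphism $\sigma$ of $\Omega_N$ is unipotent. So $\sigma^t=\sum_m\binom tm(\sigma-1)^m$ is a polynomial one-parameter group of automorphisms, and $L=\log\sigma$ is a derivation. Let $\iota$ be the $\cO$-linear odd derivation with $\iota(df)=Lf$. Then
\[ \iota^2=0,\qquad [d,\iota]=L,\qquad \iota(dw)=0,\qquad \iota(\Omega^1_N)\subset\cI\cdot\cO_{\Lambda_N}. \]

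\subsection{A local HKR theorem}\label{sub:local}
Let $S\to G$ be a morphism from a smooth affine $k$-scheme. Let $U=\mathrm{Spec}\,A\subset X$ be open, and let $W\subset S\times X$ be an affine open set on which both $x$ and $gx$ lie in $U$. Make $\cO(W)$ an $A$-bimodule by letting $f$ act as $f$ on the right and as $\sigma^{-1}f$ on the left. Define an $\cO(W)$-linear map by
\[ \chi(f_0[f_1|\dots|f_n])=\int_{0\le t_1\le\dots\le t_n\le1}f_0\ \sigma^{-t_1}df_1\wedge\dots\wedge\sigma^{-t_n}df_n . \]
From $\iota\,\sigma^{-t}df=-\frac{\partial}{\partial t}\sigma^{-t}f$ we get $\iota\chi=\chi b$.

\begin{Thm}\label{thm:local}
The map $\chi:C(A;\cO(W))\to(\hOm(W),\iota)$ is a quasi-isomorphism.
\end{Thm}

We will check this at every point $\fp$ of $I\cap W$, closed or not. Let $\cO$ be the local ring of $W$ at $\fp$, let $(\hO,\fm,\kappa)$ be its completion, and put $J=\bigcap_NJ_N\hO$. By Chevalley's lemma, for each $n$,
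\begin{equation}\label{eqn:chev}
J\subset J_N\hO\subset J+\fm^n\qquad\text{for }N\gg0 .
\end{equation}
The automorphism $\sigma$ acts $\kappa$-linearly on $T^*=\Omega^1_{W/S}\ot\kappa$. Let $T'=(\sigma-1)^NT^*$ for $N\gg0$. Then $\sigma-1$ is bijective on $T'$ and nilpotent on $T^*/T'$. The next lemma says that $J$ cuts out a formal center manifold of $\sigma$.

\begin{lemma}\label{lem:center}
The differential $d$ induces an isomorphism $J/\fm J\to T'$.
\end{lemma}

\begin{proof}
By \eqref{eqn:chev} with $n=2$, the image is spanned by the elements $d(\sigma-1)^Nf=(\sigma-1)^Ndf$. So it equals $T'$.

For injectivity, use the Artin--Rees lemma to choose $n$ with $J\cap\fm^n\subset\fm J$. Put
\[ Q=\hO/(\fm J+\fm^n),\qquad \varepsilon=J/\fm J\subset Q,\qquad Q'=Q/\varepsilon . \]
Let $s\in S(Q)$ be the tautological point and $g\in G(Q)$ its image. By \eqref{eqn:chev}, $Q'$ is a quotient of $\cO/J_N$ for large $N$. So $f\mapsto\sigma^tf$ defines a point $\gamma'\in U(Q'[t])$. It is constant modulo $\fm$ and satisfies $\gamma'(t+1)=g^{-1}\gamma'(t)$.

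Since $U$ is smooth, $\gamma'$ lifts to $\gamma\in U(Q[t])$. The lifts form a torsor under $T[t]\ot_\kappa\varepsilon$, where $T$ is the dual of $T^*$. The difference between $\gamma(t+1)$ and $g^{-1}\gamma(t)$ lies in this space, and changing $\gamma$ by $v$ changes it by $v(t+1)-g^{-1}v(t)$. This operator on $T[t]$ is surjective. Indeed, it is the sum of $1-g^{-1}$ and the difference operator, which commutes with $g$ and is surjective and locally nilpotent; and $T$ has a filtration on whose quotients $1-g^{-1}$ is either zero or bijective. Hence we may assume that $\gamma(t+1)=g^{-1}\gamma(t)$.

For large $e$, the local ring $\{\sum c_jt^j: c_j\in\fm^{\lceil j/e\rceil}Q\}$ contains $f(s,\gamma(t))$ for finitely many generators $f$ of $\cO(S)\ot A$. It therefore contains $f(s,\gamma(t))$ for all $f\in\cO$, and these polynomials have degree less than $en$. Their $N$-th finite differences vanish for $N\ge en$. This means that the homomorphism $\hO\to Q$ given by $(s,\gamma(0))$ kills $J_N$, hence $J$. Subtracting it from the projection $\hO\to Q$, we get an $\cO(S)$-linear derivation $\hO\to\varepsilon$ whose restriction to $J$ is the quotient map. It factors through $T^*$, so $J/\fm J\to T^*$ is injective.
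\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $Q_N$ be the cone of $\chi:C(A;\cO(W))\to\Gamma(W,\Omega_N)$. The transition maps are surjective, so it suffices to show that each tower $\{H^j(Q_N)\}_N$ is pro-zero. The homology $\mathrm{Tor}^{A\ot A}_*(A,\cO(W))$ of the source is finitely generated over $\cO(W)$ and supported on $I$, and hence so is $H^j(Q_N)$. Such a module embeds into a finite sum of injective hulls $E_\fp$ of residue fields at points $\fp\in I\cap W$. It is therefore enough to prove that
\begin{equation}\label{eqn:colim}
\varinjlim_N\Hom_{\cO(W)}(Q_N,E_\fp)\quad\text{is acyclic for every }\fp\in I\cap W,
\end{equation}
because the embedding of $H^j(Q_N)$ then vanishes on some $H^j(Q_{N'})$.

Fix $\fp$ and put $\overline\Omega=(\Omega^\bullet_{W/S}\ot\hO)/(J,dJ)$. By \eqref{eqn:chev},
\[ \overline\Omega=\varprojlim_N\Omega_N\ot\hO,\qquad \varinjlim_N\Hom(\Gamma(W,\Omega_N),E_\fp)=\Hom_{\hO}(\overline\Omega,E_\fp). \]
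By Lemma~\ref{lem:center}, $\overline\Omega$ is the exterior algebra of a free $\hO/J$-module $\overline\Omega{}^1$ with fiber $T^*/T'$.

Choose $x_1,\dots,x_r\in A$ which are \'etale coordinates at the image of $\fp$. Let $K$ be the Koszul complex over $\hO$ on generators $e_i$ with $\partial e_i=x_i-\sigma^{-1}x_i$. The elements $x_i\ot1-1\ot x_i$ form a regular sequence which locally defines the diagonal. So antisymmetrization $K\to C(A;\hO)$ is a quasi-isomorphism. Its composition with $\chi$ is the homomorphism of dg algebras
\[ \theta:K\to\overline\Omega,\qquad e_i\mapsto\int_0^1\sigma^{-t}dx_i\,dt, \]
since the permuted simplices fill the cube. For \eqref{eqn:colim} it remains to show that $\theta$ is a quasi-isomorphism.

Identify $e_i$ modulo $\fm$ with $dx_i\in T^*$. On generators and modulo $\fm$, the map $\theta$ is the projection $T^*\to T^*/T'$ followed by a unipotent automorphism. Let $c=\dim T'$. We can thus choose new generators $e'_1,\dots,e'_r$ such that $e'_1,\dots,e'_c$ lift a basis of $T'$ and are killed by $\theta$, while the others map to a basis of $\overline\Omega{}^1$. For $j\le c$ the element $f_j=\partial e'_j$ lies in $J$, since $\theta$ is a chain map. Its differential in $T^*$ is $(1-\sigma^{-1})e'_j$, and these differentials form a basis of $T'$. By Lemma~\ref{lem:center} and Nakayama's lemma, $f_1,\dots,f_c$ generate $J$. They are independent in $\fm/\fm^2$, so they form a regular sequence. Hence
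\[ K\longrightarrow K/(e'_j,f_j: j\le c)\cong\overline\Omega \]
is a quasi-isomorphism.
\end{proof}

\section{The mixed de Rham complex}\label{sec:DR}

\subsection{\v{C}ech cochains}\label{sub:cech}
Fix an affine open covering $\fU=\{U_1,\dots,U_\ell\}$ of $X$, not necessarily invariant. Let $E=G\times\{1,\dots,\ell\}$, and put $U_a=hU_i$ for $a=(h,i)\in E$. Consider the affine schemes
\[ W_p=\{(g,x,a_0,\dots,a_p)\in Z\times E^{p+1}: x\in U_{a_0}\cap\dots\cap U_{a_p}\}. \]
The group $G$ acts freely on $W_p$. Writing $a_j=(h_j,i_j)$, the quotient is the slice $h_0=1$. These quotients form the \v{C}ech nerve of the smooth covering $G\times\coprod U_i\to[Z/G]$. We pull back sheaves from $Z$ to $W_p$ without changing notation. In particular, forms on $W_p$ are relative to $G\times E^{p+1}$.

For a complex $\cH$ of equivariant quasi-coherent sheaves on $Z$, let
\[ \vC(\cH)=\prod_{p\ge0}\cH(W_p)^G[-p] \]
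with the total differential. For a single sheaf it computes $H^*(Z,\cH)^G$. Let $\Th(\cH)$ be the complex of families $\omega_p\in\Omega(\Delta^p)\ot\cH(W_p)^G$ compatible with faces. Here $\Omega(\Delta^p)$ denotes polynomial forms with rational coefficients.

Compatible polynomial forms on the faces of a simplex extend to the simplex \cite{Sul}, and the extension can be chosen $\QQ$-linearly. So the filtration of $\Th(\cH)$ by the first $p$ with $\omega_p\neq0$, which is complete, has quotients $\Omega(\Delta^p,\partial\Delta^p)\ot\cH(W_p)^G$. We call it the \emph{skeletal filtration}. It shows that integration $\Th(\cH)\to\vC(\cH)$ is a quasi-isomorphism. We define $\Th(\hOm)$ and $\vC(\hOm)$ as the limits over $N$ of these complexes for $\cH=(\Omega_N,\iota-dw)$. The same remarks apply to them.

\begin{lemma}\label{lem:acyclic}
If the terms of $\cH$ have no higher cohomology on $Z$, then $\cH(Z)^G\to\Th(\cH)$ is a quasi-isomorphism.
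\end{lemma}

\begin{proof}
Let $m=\dim Z$. The cohomology of quasi-coherent sheaves vanishes above degree $m$, so the canonical truncation $\vC_{\le m}$ in the \v{C}ech direction is an exact functor of the sheaf. Hence $\vC_{\le m}(\cH)\to\vC(\cH)$ induces an isomorphism on the second pages $H^p(Z,H^q(\cH))^G$ of the spectral sequences for the filtration by $p$. The filtrations are complete, so this map is a quasi-isomorphism by the Eilenberg--Moore comparison theorem \cite[Theorem 5.5.11]{Wei}. Finally, the cone of $\cH(Z)^G\to\vC_{\le m}(\cH)$ is the total complex of a double complex with exact rows of bounded length.
\end{proof}

\subsection{Forms on the cyclic nerve}
Let
\[ D_p=\{s_0\le s_1\le\dots\le s_p\le s_0+1\}\cong\RR\times\Delta^p . \]
We identify $\Delta^p$ with the slice $s_0=0$. Extend $a_j$ and $s_j$ to all $j\in\ZZ$ by
\[ a_{j+p+1}=g^{-1}a_j,\qquad s_{j+p+1}=s_j+1 . \]
The pair $(a,s)$ encodes the step function on $\RR$ with value $a_j$ on $[s_j,s_{j+1})$. Let $\tau$ be the shift $(a_j,s_j)_j\mapsto(a_{j+1},s_{j+1})_j$. It acts on the part of $D_p\times W_p$ over $\Lambda_N$, because on $I$ the conditions $x\in U_a$ and $x\in U_{g^{-1}a}$ agree.

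\begin{Def}\label{def:DR}
An element of $\DR$ is a family
\[ \omega_p\in\varprojlim_N\ \Omega(D_p)\ot\Omega_N(W_p)^G,\qquad p\ge0, \]
of forms which are polynomial on $D_p$ for each $N$, such that
\begin{enumerate}
\item $\tau^*\omega_p=\omega_p$;
\item for $p\ge1$ and $0\le j\le p$, the restriction of $\omega_p$ to the face $s_j=s_{j+1}$ is the pullback of $\omega_{p-1}$ by the map that omits $(a_j,s_j)$.
\end{enumerate}
\end{Def}

Let $d_s$ be the differential of $\Omega(D_p)$, and let $\iota_s$ be the contraction with $-\sum_{j=0}^p\partial/\partial s_j$. Put
\[ \bb=d_s+\iota,\qquad \beta=d+\iota_s,\qquad \bL=[\bb,\beta],\qquad \rho_t=e^{t\bL}. \]
Thus $\rho_t$ is $\sigma^t$ combined with the substitution $s_j\mapsto s_j-t$. A $G$-invariant relative form is in particular invariant under the tautological element $g$. This gives
\begin{equation}\label{eqn:tau}
(\tau^*)^{p+1}=\rho_{-1}\qquad\text{on }\Omega(D_p)\ot\Omega_N(W_p)^G .
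\end{equation}
So $\rho_1=1$ on $\DR$. Since $\bL$ is locally nilpotent for each $N$, we get $\bL=0$ there. Hence $(\DR,\bb-dw,\beta)$ is a mixed complex.

\begin{Prop}\label{prop:DR}
Restriction to $s_0=0$ is a quasi-isomorphism
\[ (\DR,\bb-dw)\to\Th(\hOm). \]
\end{Prop}

\begin{proof}
We show that the composition to $\vC(\hOm)$ is a quasi-isomorphism. Put $M_p=\hOm(W_p)^G$. Let $\vC'$ be $\prod M_p[-p]$ with the last face left out of the \v{C}ech differential. It is contractible, by the homotopy that repeats $a_p$.

Let $\Sigma^p=\{0\le s_0\le\dots\le s_p\le1\}$. Its faces are $\Delta^p$, $\tau\Delta^p$, and the loci $s_j=s_{j+1}$ for $j<p$. By Stokes' formula,
\begin{equation}\label{eqn:int}
\omega\mapsto\Big(\int_{\Delta^p}\omega_p,\ \int_{\Sigma^p}\omega_p\Big)_{p\ge0}
\end{equation}
is, with the usual signs, a cochain map to the shifted cone of
\[ 1-(-1)^p(\tau^*)^{-1}:\vC(\hOm)\to\vC' . \]
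(These are the first two columns of the cyclic bicomplex.) It suffices to see that \eqref{eqn:int} is a quasi-isomorphism on the quotients of the skeletal filtrations.

Let $F_p=\varprojlim\Omega(D_p,\partial D_p)\ot\Omega_N(W_p)^G$. The operator $\bL$ on $F_p$ has the right inverse $\omega\mapsto-\int_0^{s_0}\rho_t\omega\,dt$. By \eqref{eqn:tau}, $1-(\tau^*)^{p+1}=1-e^{-\bL}$ is $\bL$ times an invertible operator. So $1-\tau^*$ is surjective on $F_p$.

Given $\omega_0,\dots,\omega_{p-1}$, condition (2) prescribes a $\tau$-invariant form on $\partial D_p$. Extend it to $D_p$. By the surjectivity just proved, the extension can be corrected by an element of $F_p$ so as to become $\tau$-invariant. Hence the $p$-th quotient of $\DR$ is the kernel of $1-\tau^*$ on $F_p$.

The translates $\tau^m\Delta^p$ and $\tau^m\Sigma^p$, $m\in\ZZ$, form a cell decomposition of $D_p$ relative to its boundary. Integration over them is a $\tau$-equivariant map
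\[ F_p\to K_p=\Big(\prod_{\ZZ}M_p\to\prod_{\ZZ}M_p\Big)[-p] \]
to the cellular cochains. It is a quasi-isomorphism, as both sides compute $M_p[-p]$ by evaluation on $\Delta^p$. The operator $1-\tau^*$ is surjective on $K_p$ too. So the induced map between its kernels is a quasi-isomorphism, and this map is the $p$-th quotient of \eqref{eqn:int}.
\end{proof}

\section{Connections and the map $\tr_\nabla$}\label{sec:tr}

\subsection{A model for equivariant matrix factorizations}\label{sub:model}
For a linear algebraic group acting on a smooth separated scheme of finite type, every equivariant coherent sheaf is a quotient of an equivariant vector bundle; see \cite{Tho} and \cite[Theorem 2.1]{Tot}. A normal noetherian stack with affine stabilizers has this resolution property if and only if it is the quotient of a quasi-affine scheme by some $GL_n$ \cite[Theorem 1.1]{Tot}. We need the following form of Jouanolou's trick.

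\begin{lemma}
There is a $G$-equivariant torsor $\pi:Y\to X$ under an equivariant vector bundle such that $Y$ is affine.
\end{lemma}

\begin{proof}
Write $[X/G]=[X'/GL_n]$, with $X'$ an invariant open subset of an affine $GL_n$-scheme $\overline X$ of finite type. Choose a finite-dimensional subrepresentation $V\subset\cO(\overline X)$ whose common zero set is the complement of $X'$. Then $Y'=\{(x,v)\in\overline X\times V: v(x)=1\}$ is affine, and it is a torsor over $X'$ under the kernel of $V\ot\cO\to\cO$. Let $Y\to X$ be the corresponding torsor. The morphism $Y\to[Y'/GL_n]$ is affine, so quasi-coherent sheaves on $Y$ have no higher cohomology. By Serre's criterion $Y$ is affine.
\end{proof}

Let $\cA=\pi_*\Omega^\bullet_{Y/X}$ be the relative de Rham complex, with $q$-forms in degree $q$. It is a bounded equivariant resolution of $\cO_X$ by a graded commutative $\cO_X$-algebra, and the functor $\Gamma(X,\cA\ot-)$ is exact on quasi-coherent sheaves.

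An equivariant matrix factorization is a graded equivariant vector bundle $P$ with an invariant endomorphism $\delta_P$ of degree $1$ such that $\delta_P^2=w$. They are the objects of the dg categories $\cC$ and $\cD$ with
\[ \cC(P,Q)=\Gamma(X,\cA\ot\sHom(P,Q)),\qquad \cD(P,Q)=\cC(P,Q)^G . \]
The complex $\cD(P,Q)$ computes $\RR\Gamma([X/G],\sHom(P,Q))$. So $\cD$ is the usual dg enhancement of the derived category of matrix factorizations on $[X/G]$, and we take it as our model for $\MF$.

We also use the sheaves
\[ \cM(P,Q)=\cO_G\boxtimes(\cA\ot\sHom(P,Q)) \]
on $Z$. They form a sheaf of $\cC$-bimodules, on which $\ka$ acts on the right by composition with $\ka$, and on the left by composition with $g^{-1}\cdot\ka$. Put
\[ \cH=C(\cC;\cM). \]
This is a complex of equivariant quasi-coherent sheaves on $Z$. Its terms are direct images from $G\times Y$, so they have no higher cohomology.

\subsection{Connections}\label{sub:conn}
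Since $Y$ is affine and $G$ is reductive, the pullback to $Y$ of the Atiyah sequence of $P$ splits equivariantly. So for each $P$ we may choose an equivariant $k$-linear map
\[ \nabla_P:P\to\cA^0\ot\Omega^1_X\ot P \]
which preserves the grading of $P$ and satisfies the Leibniz rule.

Choose sections $y_i$ of $Y$ over $U_i$. For $a=(h,i)$ let $y_a=hy_ih^{-1}$, a section over $U_a$. Let $\psi$ be the convolution of five copies of the indicator function of $[0,1]$. It is a compactly supported piecewise polynomial of class $C^3$, with breaks at integers, and $\sum_{m\in\ZZ}\psi(t+m)=1$. Put
\[ \lambda_j(s)=\int_{s_j}^{s_{j+1}}\psi(t)\,dt,\qquad y=\sum_{j\in\ZZ}\lambda_j(s)\,y_{a_j}. \]
The sum is locally finite and $\sum\lambda_j=1$. So $y$ is an affine combination of sections of $Y$, all of which are defined on the part of $W_p$ over $\Lambda_N$.

For intermediate computations we allow forms on $D_p$ with real piecewise polynomial coefficients. Let $\cF$ denote their tensor product over $\QQ$ with the sheaf $\Omega_N[u]$ on $W_p$. The coefficients of our data are of class $C^3$ and will be differentiated at most twice. Substituting $y$ into polynomial forms on the fibers of $\pi$ gives an $\cO_X$-linear homomorphism of dg algebras $y^*:\cA\to(\cF,d_s)$. From $\lambda_{j+p+1}(s-1)=\lambda_j(s)$ and $y_{g^{-1}a}=g^{-1}y_ag$ we obtain
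\begin{equation}\label{eqn:y}
\rho_1(y^*\eta)=y^*(g\cdot\eta)\qquad\text{for }\eta\in\cA .
\end{equation}

Consider the following operators on the modules $\cF\ot_{\cO_X}P$.
\begin{itemize}
\item A morphism $\ka$ of $\cC$, or a section of $\cM$ over $W_p$, acts $\cF$-linearly as $y^*\ka$.
\item $\bb_P=\bb+\delta_P$. It satisfies $\bb_P^2=w$ and $[\bb_P,\ka]=\partial\ka$.
\item $\nabla(\eta\ot e)=\beta\eta\ot e+(-1)^{|\eta|}\eta\cdot y^*(\nabla_Pe)$.
\item $\varphi(\eta\ot e)=\rho_1\eta\ot g\cdot e$.
\end{itemize}
The operator $\varphi$ commutes with $\bb_P$. By \eqref{eqn:y} it commutes with $\nabla$, and $\varphi\ka\varphi^{-1}=g\cdot\ka$.

Let $\sL=[\bb_P,\nabla]+u\nabla^2$, as in \eqref{eqn:L}. In a local frame of $P$ write $\nabla=\beta+\vartheta$, where $\vartheta$ is a matrix of $1$-forms in $\Omega^1_N$ depending on $s$. Then
\[ \sL=\bL+R,\qquad R=\iota\vartheta+d_s\vartheta+[\nabla,\delta_P]+u(d\vartheta+\vartheta^2). \]
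The entries of $R$ lie in the nilpotent ideal generated by $\cI$ and $\Omega^1_N$. So $\sL$ generates a unique one-parameter group, given by the finite sum
\begin{equation}\label{eqn:dyson}
e^{-t\sL}=\Big(\sum_{m\ge0}(-1)^m\int_{0\le r_1\le\dots\le r_m\le t}\rho_{-r_1}(R)\cdots\rho_{-r_m}(R)\Big)\rho_{-t}.
\end{equation}
This operator is $\rho_{-t}$-semilinear. By uniqueness it is independent of the frame and commutes with $\varphi$.

\subsection{The map $\tr_\nabla$}
In \eqref{eqn:tr} we have $\sum t_i=1$. So the operator under the trace is $\cF$-linear, and the formula makes sense on each $D_p\times W_p$, compatibly with $N$. It makes sense more generally for chains in $\cH(W_p)$, that is, for $\ka_0\in\cM(W_p)$ and $\ka_1,\dots,\ka_n\in\cC$. For such chains let $\Psi_p$ denote the value of \eqref{eqn:tr} at $u=0$, restricted to $s_0=0$.

\begin{Prop}\label{prop:chain}
\begin{enumerate}
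\item Each $\Psi_p$ is a $G$-equivariant cochain map
\[ \cH(W_p)\to\big(\varprojlim\Omega(\Delta^p)\ot\Omega_N(W_p),\ \bb-dw\big), \]
and these maps are compatible with faces.
\item $\tr_\nabla$ maps $C(\cD)[[u]]$ to $\DR[[u]]$, factors through the normalized complex, and satisfies
\[ (\bb-dw+u\beta)\circ\tr_\nabla=\tr_\nabla\circ(b+uB). \]
\end{enumerate}
\end{Prop}

\begin{proof}
The identities involving differentials are proved in Appendix~\ref{sec:app}. Degenerate chains are killed because $[\nabla,1]=0$. All data are $G$-equivariant, and $y$ depends only on the step function encoded by $(a,s)$. This gives the compatibility with $\tau$ and with faces.

It remains to see that the values are polynomial in $s$. For chains of $\cD$, the operator under the trace commutes with $\varphi$, so its trace is $\rho_1$-invariant. Hence the outer integral may be taken over $s_0\le t\le s_0+1$. In case (1) this holds because $s_0=0$.

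Now expand by \eqref{eqn:dyson}, and use as variables the times $r$ at which the individual factors are rotated by $\rho_r$. The domain of integration is bounded by hyperplanes on which two of the variables $r$, $s_j$ differ by an integer. The integrand is a polynomial with rational coefficients between such hyperplanes. Integrating out one variable at a time preserves this property. So the result is a polynomial on each chamber of the arrangement $\{s_j-s_{j'}\in\ZZ\}$, and $D_p$ is a single chamber.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Both sides are $u$-adically complete and without $u$-torsion, so it suffices to treat $u=0$. Extending the $\Psi_p$ linearly over $\Omega(\Delta^p)$ gives a cochain map $\Psi:\Th(\cH)\to\Th(\hOm)$. The restriction of $\tr_\nabla$ to $s_0=0$ is the composition
\begin{equation}\label{eqn:three}
C(\cD)\longrightarrow\cH(Z)^G\longrightarrow\Th(\cH)\xrightarrow{\ \Psi\ }\Th(\hOm).
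\end{equation}
By Proposition~\ref{prop:DR} we need only show that these three maps are quasi-isomorphisms. For the middle one this is Lemma~\ref{lem:acyclic}.

\subsection{Passing to invariants}
The next lemma is a version for dg categories of the equivariant cyclic bar construction; compare \cite{BG,HLP} and \cite[\S2.3]{Chen}.

\begin{lemma}
The inclusion $C(\cD)\to\cH(Z)^G$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Consider $\cC$-bimodules $M$ with a rational action of $G\times G$, where the two factors are compatible with the left and the right action of $\cC$ respectively. For each of them there is an inclusion
\begin{equation}\label{eqn:PW}
C(\cD;M^{G\times G})\to C(\cC;M)^G .
\end{equation}
The lemma is the case $M=\cM(Z)=\cO(G)\ot\cC$, with $((h_1,h_2)m)(g)=h_2\cdot m(h_1^{-1}gh_2)$. Here $M^{G\times G}=\cD$.

Both sides of \eqref{eqn:PW} preserve quasi-isomorphisms, cones and direct sums. For $M=\cC(Q,-)\ot\cC(-,P)$ both sides are bar resolutions of $\cD(Q,P)$. So it suffices to show that these bimodules generate the derived category of equivariant bimodules. They corepresent the functors $M\mapsto M(P,Q)^{G\times G}$, so they are compact. Suppose that all these complexes are acyclic. Replacing $P,Q$ by $P\ot V$, $Q\ot V'$ for representations $V,V'$ of $G$, we see that $(V'\ot M(P,Q)\ot V^*)^{G\times G}$ is acyclic. Every irreducible representation of $G\times G$ is a summand of an external tensor product. Hence $M$ is acyclic.
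\end{proof}

\subsection{Localization}
Let $D^{co}(X,w)$ be the coderived category of non-equivariant quasi-coherent factorizations. It is compactly generated by the matrix factorizations \cite[\S\S1--2]{EP}.

\begin{lemma}\label{lem:gen}
The equivariant matrix factorizations generate $D^{co}(X,w)$. For $U\subset X$ affine and open, their restrictions split-generate the category of matrix factorizations on $U$.
\end{lemma}

\begin{proof}
Let $P$ be any matrix factorization, and let $F$ be the direct image on $X$ of the family $(g^{-1}x)^*P$ on $G\times X$. Then $F$ is an equivariant quasi-coherent factorization. It is a countable increasing union of equivariant coherent ones. Each of those has a finite resolution by equivariant matrix factorizations, by the resolution property and smoothness. So $F$ lies in the localizing subcategory in question.

On the other hand, $F$ is flat over $\cO(G)$, with fiber $P$ at $1\in G$. A finite projective resolution of the residue field at $1$ gives a finite resolution of $P$ by summands of finite sums of copies of $F$. This proves the first claim.

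Restriction to $U$ preserves sums and is essentially surjective, so it takes generators to generators. Compact generators split-generate all compact objects \cite{Nee}, which gives the second claim.
\end{proof}

For an affine open $U$, let $\cC_U$ have the objects of $\cC$, with $\cC_U(P,Q)=\Gamma(U,\cA\ot\sHom(P,Q))$.

\begin{lemma}\label{lem:loc}
\begin{enumerate}
\item For every $\cC_U$-bimodule $M$, the map $C(\cC;M)\to C(\cC_U;M)$ is a quasi-isomorphism.
\item The cohomology sheaves of $\cH$ are killed by $\cI$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a quasi-coherent factorization $F$ consider the composition map
\[ \Gamma(X,\cA\ot\sHom(-,F))\ot^{\mathbb L}_\cC\cC_{U'}(Q,-)\to\Gamma(U',\cA\ot\sHom(Q,F)), \]
where $U'$ is affine and open. Both sides are exact in $F$ and preserve sums, so they are defined on $D^{co}(X,w)$. The map is a quasi-isomorphism for $F\in\cC$, hence for all $F$ by Lemma~\ref{lem:gen}. Taking for $F$ the direct image of $P|_U$ gives $\cC_U\ot^{\mathbb L}_\cC\cC_{U'}\simeq\cC_{U\cap U'}$. Therefore, if $\cC_{U'}$ acts on $M$ on the left and $\cC_U$ on the right,
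\[ C(\cC;M)\simeq M\ot^{\mathbb L}_{\cC_U\ot\cC_{U'}^{op}}\cC_{U\cap U'} . \]
For $U=U'$ this is (1).

In general $\cO(U\times U')$ acts centrally, and the ideal of the diagonal kills $\cC_{U\cap U'}$. So it kills the cohomology of $C(\cC;M)$. Take $M=\cM(W)$, where $W\subset Z$ is an affine open set on which $x\in U$ and $gx\in U'$. On $W$ the ideal of the diagonal generates $\cI$, and such sets cover $Z$. This proves (2).
\end{proof}

\subsection{The map $\Psi$}
We use the following result of Polishchuk and Positselski \cite[\S4.8, Corollary A]{PP}. If $U$ is smooth and affine over a perfect field and $w$ has no nonzero critical values, then
\begin{equation}\label{eqn:PP}
C(D_{dg}(U,w);M)\to C^{II}(D_{dg}(U,w);M)
\end{equation}
is a quasi-isomorphism for every dg bimodule $M$. Here $D_{dg}(U,w)$ is the dg category of all matrix factorizations on $U$. The same holds for $\ZZ$-gradings and $w=0$. There both sides reduce to the single object $\cO_U$, and $\cO(U)$ has a finite projective bimodule resolution.

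We also use an elementary principle.
\begin{itemize}
\item[$(*)$] Let two complexes be products over a weight $n\ge0$, with differentials that lower the weight by at most $1$. Let $f$ be a cochain map between them which does not lower the weight. If the weight-preserving part of $f$ is a quasi-isomorphism for the weight-lowering parts of the differentials, then $f$ is a quasi-isomorphism.
\end{itemize}
Indeed, the lowest component of a cocycle in the cone can be removed by a coboundary, and the successive corrections converge.

\begin{Prop}
The map $\Psi:\Th(\cH)\to\Th(\hOm)$ is a quasi-isomorphism.
\end{Prop}

\begin{proof}
\emph{Step 1: reduction to a vertex.}
The map $\Psi$ preserves the skeletal filtrations. The complex $\Omega(\Delta^p,\partial\Delta^p)$ is homotopy equivalent to the line spanned by the normalized volume form. So on the $p$-th quotient, $\Psi$ is identified with $\Psi_p$ followed by the map $\Omega(\Delta^p)\to\QQ$ that averages functions. This map is homotopic to evaluation at a vertex $v$. Thus it suffices to show that the evaluation $\Psi_v:\cH(W_p)^G\to\hOm(W_p)^G$ of $\Psi_p$ is a quasi-isomorphism.

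Invariant sections are sections over the slice $h_0=1$. Fix the indices $i_0,\dots,i_p$, and let $W'$ be the corresponding part of the slice. It is an affine open subset of $S\times U$, with $S=G\times G^p$ and $U=U_{i_0}$. Let $W\subset W'$ be the affine open subset where $gx\in U$. It contains $W'\cap I$. So $\hOm(W')=\hOm(W)$, and $\cH(W')\to\cH(W)$ is a quasi-isomorphism by Lemma~\ref{lem:loc}(2).

\emph{Step 2: reduction to $\cO_U$-linear morphisms.}
Let $\cE\subset\cC_U$ and $\cM_0\subset\cM$ be defined with $\cO_X$ in place of $\cA$. We have quasi-isomorphisms
\[ \cH(W)=C(\cC;\cM(W))\to C(\cC_U;\cM(W))\leftarrow C(\cE;\cM_0(W)), \]
the first by Lemma~\ref{lem:loc}(1) and the second because $\cA$ resolves $\cO_X$. Formula \eqref{eqn:tr} and the computation in Appendix~\ref{sec:app} are local on $I$, so $\Psi_v$ extends to a cochain map on the middle term. It remains to treat its restriction to $C(\cE;\cM_0(W))$.

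\emph{Step 3: passing to the second kind.}
The equivariant structures identify $\cM_0(W)(P,Q)$ with $\Hom_W(x^*P,(gx)^*Q)$. So this bimodule extends to $D_{dg}(U,w)$. The full embedding $\cE\to D_{dg}(U,w)$ induces a quasi-isomorphism on $C$, by Lemma~\ref{lem:gen} and Morita invariance.

Write $\sharp$ for the underlying graded category. The sheaf $\cO_U$ is a summand of an object of $\cE^\sharp$, for instance of the factorization $(1,w)$. Every graded vector bundle on $U$ is a summand of a finite sum of shifts of $\cO_U$. So the embedding is a Morita equivalence of graded categories too, and by $(*)$ it induces a quasi-isomorphism on $C^{II}$. Now \eqref{eqn:PP} shows that
\[ C(\cE;\cM_0(W))\to C^{II}(\cE;\cM_0(W)) \]
is a quasi-isomorphism.

\emph{Step 4: the leading term.}
For $\ka\in\cE$ the operator $[\nabla,\ka]$ is a matrix of $1$-forms in $\Omega^1_N$. So $\Psi_v$ sends chains of length $n$ to forms of degree at least $n$. It vanishes for $n>\dim X$, and therefore extends to $C^{II}(\cE;\cM_0(W))$. Apply $(*)$, with the length of a chain and the degree of a form as weights. Only the summand $\iota\vartheta$ of $R$ contributes to the weight-preserving part. That part is therefore the map
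\begin{equation}\label{eqn:lead}
(C(\cE^\sharp;\cM_0(W)^\sharp),b_2)\to(\hOm(W),\iota)
\end{equation}
given by our construction with $w$ and all $\delta_P$ replaced by zero.

In that situation we may adjoin the object $\cO_X$ with the connection $d$. By the Morita equivalences of Step 3, \eqref{eqn:lead} is a quasi-isomorphism if and only if the corresponding map for this single object is one. For it we have $\sL=\bL$ and $\varphi=\rho_1$. So the map is
\[ \Big(\int_0^1\sigma^{t+1}dt\Big)\circ\chi:\ C(\cO(U);\cO(W))\to\hOm(W). \]
The first factor is unipotent on each $\Omega_N$, and $\chi$ is a quasi-isomorphism by Theorem~\ref{thm:local}.
\end{proof}

All three maps in \eqref{eqn:three} are quasi-isomorphisms, and Theorem~\ref{thm:main} is proved.

\section{Applications}\label{sec:appl}

\subsection{Proof of Theorem~\ref{thm:ch}}\label{sub:ch}
The categorical Chern character of $P$ is the class of $1_P$ in the normalized negative cyclic complex of $\cD$; see \cite[\S3]{CKK}. By Proposition~\ref{prop:chain}, $\tr_\nabla$ is defined on that complex. Formula \eqref{eqn:tr} with $n=0$ and $\ka_0=1_P$ gives the result. \qed

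\subsection{Proof of Theorem~\ref{thm:inv}}\label{sub:inv}
Suppose that the $U_i$ are invariant. For a nonempty $K\subset\{1,\dots,\ell\}$ put $U_K=\bigcap_{i\in K}U_i$. On $\hOm(G\times U_K)^G$ we have $\sigma=1$, hence $L=0$. So these are mixed complexes, and $\vC(\fU,\hOm)^G$ denotes their ordered \v{C}ech complex.

Let $\Th_\fU$ consist of the families $\eta_K\in\Omega(\Delta^K)\ot\hOm(G\times U_K)^G$ compatible with faces, with Connes operator $d$. Integration $\Th_\fU\to\vC(\fU,\hOm)^G$ is a quasi-isomorphism of mixed complexes.

For $K=\{i_0,\dots,i_p\}$, consider the map $D_p\to\Delta^K$ whose $i$-th barycentric coordinate is the sum of $s_{j+1}-s_j$ over the $0\le j\le p$ with $i_j=i$. Forms pulled back along it are killed by $\iota_s$. So we obtain a morphism of mixed complexes $\Th_\fU\to\DR$. Its composition with the quasi-isomorphism $\DR\to\vC(\hOm)$ is integration, followed by the inclusion $\vC(\fU,\hOm)^G\to\vC(\hOm)$ of alternating cochains.

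This inclusion is a quasi-isomorphism. For a quasi-coherent sheaf both sides compute $H^*(Z,-)^G$. The case of $\Omega_N$ follows by comparing spectral sequences as in Lemma~\ref{lem:acyclic}, and the towers in $N$ are surjective. Thus $\Th_\fU\to\DR$ is a quasi-isomorphism, and the first claim follows from Theorem~\ref{thm:main}.

If $X$ is affine, take $\fU=\{X\}$ and $Y=X$. Then $\nabla_P$ is an invariant connection, and the inner integral in \eqref{eqn:tr} does not depend on $(a,s)$. So it lies in $\Th_\fU=\hOm(Z)^G$, where $\rho_t=1$. \qed

\subsection{Finite groups}\label{sub:finite}
If $G$ is finite, then $\sigma$ is unipotent and of finite order on $\Lambda_N$, hence trivial. So $\Lambda_N=\coprod_gX^g$ and $\iota=0$, and Theorem~\ref{thm:inv} gives the complex of \cite[Theorem 1.3]{CKK}. Theorem~\ref{thm:ch} then gives a closed formula for the Chern character to all orders in $u$.

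If $G$ is trivial, then $y=\sum_{j=0}^p(s_{j+1}-s_j)y_{i_j}$ is invariant under rotation. Hence $e^{-t\sL}=e^{-tR}\rho_{-t}$. Expanding the exponentials turns \eqref{eqn:tr} into
\[ \sum_{j_0,\dots,j_n\ge0}\frac{(-1)^{j_0+\dots+j_n}}{(n+j_0+\dots+j_n)!}\ \tr\big(\ka_0R^{j_0}[\nabla,\ka_1]R^{j_1}\cdots[\nabla,\ka_n]R^{j_n}\big), \]
which is the formula of \cite{BW} and \cite[Theorem 1.2]{CKK}.

\begin{Rmk}
In \cite{CKK} this expression is formed with the Alexander--Whitney product of \v{C}ech cochains. A graded commutative model is needed for it to be a cochain map in the strict sense. For $w=0$ and \v{C}ech cochains $a_0,a_1$ of $\cO_X$ of degrees $0$ and $1$, the boundary of $a_0[a_1]$ contains the commutator $a_0a_1-a_1a_0$, which need not vanish, whereas the differential of $a_0\,da_1$ has no component in $\Omega^0$. This is one reason for our use of polynomial forms. Our proofs do not depend on \cite[Theorem 1.2]{CKK}.
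\end{Rmk}

\subsection{An example}
Let $G=\mathrm{Spec}\,k[q^{\pm1}]$ act on $X=\mathbb A^2$ so that $\sigma x_1=qx_1$ and $\sigma x_2=q^{-1}x_2$, and let $w=x_1x_2$. Then $J_N=(q-1)^N(x_1,x_2)$. If $\Omega^+$ denotes the ideal of polynomial forms generated by the $x_i$ and $dx_i$, then
\[ \hOm(Z)=k[q^{\pm1}]\oplus\Omega^+[[q-1]],\qquad \iota\,dx_1=x_1\log q,\qquad \iota\,dx_2=-x_2\log q . \]
Note that the first summand is not completed.

Let $P$ have an even generator $e_0$ and an odd generator $e_1$, with $\delta_Pe_0=x_2e_1$, $\delta_Pe_1=x_1e_0$, $\varphi e_0=e_0$ and $\varphi e_1=qe_1$. For $\nabla=d$ we have $Re_0=dx_2\,e_1$ and $Re_1=dx_1\,e_0$. By \eqref{eqn:dyson},
\begin{align*}
\ch_{HN}(P)&=1-q-dx_1\wedge dx_2\int_0^1(1-r)(q^r+q^{1-r})\,dr\\
&=1-q+\frac{1-q}{\log q}\,dx_1\wedge dx_2 .
\end{align*}
One sees directly that this form is closed, since $\iota(dx_1\wedge dx_2)=\log q\cdot dw$.

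\appendix
\section{The cochain identities of Proposition~\ref{prop:chain}}\label{sec:app}

For homogeneous $\cF$-linear operators $A_i$ put
\[ \langle A_0,\dots,A_n\rangle=\int_0^1dt\ \rho_t\int_{\Delta^n}\tr\big(\varphi A_0e^{-t_0\sL}A_1\cdots A_ne^{-t_n\sL}\big). \]
Write $\ka'=[\nabla,\ka]$, so that \eqref{eqn:tr} is $\langle\ka_0,\ka_1',\dots,\ka_n'\rangle$. Let $\DD=\bb_P+u\nabla$ and $D=\bb-dw+u\beta$.

We have $\DD^2=w+u\sL$ and $[\DD,w]=u\,dw$. So $[\DD,\DD^2]=0$ gives $[\DD,\sL]=-dw$. As $dw$ is invariant under rotation, it follows that $[\DD,e^{-t\sL}]=t\,dw\,e^{-t\sL}$. Moreover $[\DD,\varphi]=0$, and $(\bb+u\beta)\tr(A)=\tr[\DD,A]$ for every linear $A$. Since $\sum t_i=1$, we obtain
\begin{equation}\label{eqn:A1}
D\langle A_0,\dots,A_n\rangle=\sum_{i=0}^n(-1)^{|A_0|+\dots+|A_{i-1}|}\langle\dots,[\DD,A_i],\dots\rangle .
\end{equation}
Next, $\int_0^Te^{-t\sL}[\sL,A]e^{-(T-t)\sL}dt=Ae^{-T\sL}-e^{-T\sL}A$. For $1\le i\le n$ this gives
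\begin{equation}\label{eqn:A2}
\langle\dots,[\sL,A_i],\dots\rangle=\langle\dots,A_{i-1}A_i,\dots\rangle-\langle\dots,A_iA_{i+1},\dots\rangle .
\end{equation}
When $i=n$, the linear operator $A_n$ is moved around the trace, and the last bracket stands for
\[ (-1)^{|A_n|(|A_0|+\dots+|A_{n-1}|)}\langle(\varphi^{-1}A_n\varphi)A_0,A_1,\dots,A_{n-1}\rangle . \]
Finally, the Jacobi identity gives
\begin{equation}\label{eqn:A3}
[\DD,\ka]=\partial\ka+u\ka',\qquad [\DD,\ka']=[\sL,\ka]-(\partial\ka)' .
\end{equation}

By \eqref{eqn:A1} and \eqref{eqn:A3},
\begin{align*}
D\langle\ka_0,\ka'_1,\dots,\ka'_n\rangle
={}&\langle\partial\ka_0,\ka_1',\dots,\ka_n'\rangle-\sum_{i=1}^n(-1)^{\epsilon_{i-1}}\langle\dots,(\partial\ka_i)',\dots\rangle\\
&+\sum_{i=1}^n(-1)^{\epsilon_{i-1}}\langle\dots,[\sL,\ka_i],\dots\rangle+u\langle\ka_0',\dots,\ka_n'\rangle .
\end{align*}
The first line is the image of $b_1$. Expand the sum in the second line by \eqref{eqn:A2}. For $1\le i<n$, the second term for $i$ and the first term for $i+1$ combine to $(-1)^{\epsilon_i}\langle\dots,(\ka_i\ka_{i+1})',\dots\rangle$, because $(\ka_i\ka_{i+1})'=\ka_i'\ka_{i+1}+(-1)^{|\ka_i|}\ka_i\ka_{i+1}'$. The two remaining terms are
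\[ (-1)^{\epsilon_0}\langle\ka_0\ka_1,\ka_2',\dots\rangle-(-1)^{(|\ka_n|-1)\epsilon_{n-1}}\langle(g^{-1}\cdot\ka_n)\ka_0,\ka_1',\dots,\ka_{n-1}'\rangle . \]
So this sum is the image of $b_2$. We have not yet used invariance of the $\ka_i$, and setting $u=0$ proves part (1).

Now let the $\ka_i$ be invariant, so that all operators commute with $\varphi$. Suppose that $T_1$ and $T_2$ commute with $\varphi$ and are semilinear over $\rho_{-r}$ and $\rho_{r-1}$ respectively. Then
\[ \tr(\varphi T_1T_2)=(-1)^{|T_1||T_2|}\rho_{-r}\,\tr(\varphi T_2T_1). \]
Both traces are $\rho_1$-invariant, so $\rho_{-r}$ disappears after averaging. Hence the bracket is cyclically symmetric, with Koszul signs. The image of $B(\ka_0[\ka_1|\dots|\ka_n])$ is therefore
\[ \sum_{i=0}^n\langle\ka_0',\dots,\ka_i',1,\ka_{i+1}',\dots,\ka_n'\rangle . \]
Inserting $1$ after $\ka_i'$ multiplies the integrand over $\Delta^n$ by $t_i$. As $\sum t_i=1$, the sum equals $\langle\ka_0',\dots,\ka_n'\rangle$. This proves part (2). \qed

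\end{document}
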